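\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\fin}{\mathrm{fin}}

\title[Transcendental singularities]{On a Riemann-Hilbert correspondence for transcendental singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann-Hilbert problem, Stokes phenomenon, essential singularities, H\"ormander algebras, Hermitian duality}
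\subjclass[2020]{34M40, 34M50, 32C38, 32U05}

\begin{document}

\begin{abstract}
We consider flat connections whose coefficients belong to a H\"ormander algebra. They may have essential singularities or natural boundaries, and in general have no formal structure. To such a connection we attach its local system of solutions, together with an equivalence class of norms. On a plane domain, for every rank and every growth condition, we prove that this is an equivalence onto the normed local systems which vary moderately and satisfy a maximum principle. In any dimension, we prove the same for connections of rank at most two with coefficients of finite order. As a consequence, Kashiwara's Hermitian duality extends to these connections.
\end{abstract}

\maketitle

\section*{Introduction}

A meromorphic connection on a curve is determined by its solutions and their growth. The theorem of Deligne, Malgrange and Sibuya tells which growths occur: those described by a Stokes filtration (see~\cite{Mal91}). For holonomic systems in any dimension, reconstruction from growth data was conjectured in~\cite{DK12} and proved in~\cite{DK16}. Mochizuki~\cite{Moc16} then characterized the data which occur, among the $\mathbb R$-constructible ones, by their restrictions to curves.

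These results rest on the Levelt-Turrittin theorem and its extensions. The Stokes data are indexed by finitely many exponential factors, read from a formal normal form.

Here we drop the assumption that the coefficients are meromorphic. We only require that they be bounded by $e^{Cp}$, for a plurisubharmonic weight $p$. They can be entire functions of a given order, or tempered functions on a disc with the circle as natural boundary. No formal normal form is then available, and there may be infinitely many Stokes multipliers.

The horizontal sections still form a local system $L$. Their size is a norm on $L$, defined up to a factor $e^{O(p)}$, and it is easy to reconstruct the connection from this norm. The Riemann-Hilbert problem is to decide which norms occur.

There are two necessary conditions (\S\ref{se:norms}). The norm varies moderately on balls of radius $e^{-Cp}$. The sections of the exterior powers of $L$, and of $\det L^*$, have plurisubharmonic logarithmic norm. We call such a norm a Stokes norm.

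Our main result is that on a plane domain these conditions are sufficient, for every rank and every weight (Theorem~\ref{thm:curves}). In any dimension, they are sufficient in rank at most two for growth of finite order (Theorem~\ref{thm:two}). We do not settle the case where the dimension is at least two and the rank at least three, and we leave it as a conjecture.

The definition of a Stokes norm is invariant under complex conjugation of $L$. This yields a Hermitian duality for transcendental connections (Corollary~\ref{cor:dual}). For holonomic systems, such a duality is due to Kashiwara~\cite{Kas86} in the regular case, to Sabbah~\cite{Sab00} on curves, and to Mochizuki~\cite{Moc11} in general.

The difficulty is to pass from a maximum principle for \emph{horizontal} sections to one for all \emph{holomorphic} sections. Once this is done, $L^2$ methods produce the connection (\S\ref{se:negative}). On curves, we solve a Dirichlet problem for a flat metric, and we show that a large gap between its singular values and those of the given norm contradicts the maximum principle (\S\ref{se:curves}). In rank two, we take the maximum of the norm over a ball of suitable radius (\S\ref{se:two}). We end with the meromorphic case and with an example having infinitely many Stokes multipliers (\S\ref{se:Stokes}).

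The construction of sections with prescribed growth from curvature bounds goes back to Cornalba-Griffiths~\cite{CG75}, and Simpson~\cite{Sim90} used metrics to relate filtered local systems and regular connections. In our situation no curvature bound is given. Essential singularities of harmonic bundles of Toda type are studied in~\cite{LM20}, and asymptotic solutions of some non-meromorphic systems in~\cite{CGM23}. We know of no earlier description of the essential image for transcendental coefficients.

\section{Notations}

Let $X\subset\C^n$ be a domain. Write $B(x,\rho)$ for the open ball of center $x$ and radius $\rho$, and psh for plurisubharmonic.

A \emph{weight} is a continuous psh function $p\colon X\to[1,+\infty[$ such that, for some $C$ and all $x\in X$,
\begin{equation}\label{eq:weight}
\begin{gathered}
\log(1+|x|)\le Cp(x),\qquad B(x,e^{-Cp(x)})\subset X,\\
p\le Cp(x)\quad\text{on } B(x,e^{-Cp(x)}).
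\end{gathered}
\end{equation}
A weight is an exhaustion function, so that $X$ is Stein. Two weights are equivalent if their ratio and its inverse are bounded.

We write $O(p)$ for a quantity whose modulus is at most $Cp$, with $C$ independent of the point. A property holds \emph{on small balls} if, for some $C$, it holds on $B(x,e^{-Cp(x)})$ for every $x$. For instance, $p/p(x)$ and its inverse are bounded on small balls.

The H\"ormander algebra of $p$ is
\[
A_p=\{f\in\OO(X)\colon |f|\le e^{Cp}\text{ for some }C\}.
\]
It is stable under derivation, by Cauchy's inequalities.

\begin{example}\label{ex:weights}
\begin{itemize}
\item[(i)] For $S\subset\C$ finite and $p=\log(e+|x|+\sum_{a\in S}|x-a|^{-1})$, one gets the rational functions on $\C\setminus S$ without poles there.
\item[(ii)] For $X=\C^n$ and $p=1+|x|^\rho$, $\rho>0$, one gets the entire functions of order at most $\rho$ and finite type. For $p=|\IM x|+\log(e+|x|)$, one gets the Paley-Wiener algebra.
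\item[(iii)] For $X$ bounded pseudoconvex and $p=\max(1,-\log\dist(x,\partial X))$, one gets the tempered holomorphic functions.
\end{itemize}
\end{example}

We will use H\"ormander's theorem~\cite[Theorem~1]{Hor67}:

\begin{theorem}\label{thm:corona}
If $f_1,\dots,f_m\in A_p$ satisfy $\sum|f_j|\ge e^{-Cp}$, then they generate the unit ideal of $A_p$.
\end{theorem}

We will also use the following form of the H\"ormander-Bombieri estimate.

\begin{lemma}\label{lem:L2}
Let $\pi\colon E\to X$ be a holomorphic vector bundle, possibly of rank zero. Consider a line bundle on the total space $E$, with a metric whose local weights are psh. Let $\gamma$ be a holomorphic form of top degree on $\pi^{-1}B$ with values in this line bundle, where $B=B(x_0,2\delta)\subset X$ and $\delta\le1$. Then there is such a form $\tilde\gamma$ on $E$, equal to $\gamma$ at the points of $\pi^{-1}(x_0)$, with
\[
\int_E\frac{|\tilde\gamma|^2}{(1+|x|^2)^{n+1}}\le
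C_n\,\delta^{-2n-2}(1+|x_0|^2)^{n+1}\int_{\pi^{-1}B}|\gamma|^2 .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off function on $B$, equal to $1$ on $B(x_0,\delta)$. The manifold $E$ is Stein. Solve $\bar\partial u=\bar\partial\chi\wedge\gamma$ by~\cite[Th\'eor\`eme~5.1]{Dem82}, with the additional weight $2n\log|x-x_0|+\log(1+|x|^2)$. The curvature dominates $\pi^*i\partial\bar\partial\log(1+|x|^2)$, which suffices since $\bar\partial\chi$ comes from $X$. The singular weight forces $u$ to vanish on $\pi^{-1}(x_0)$. Take $\tilde\gamma=\chi\gamma-u$.
\end{proof}

\section{Stokes norms}\label{se:norms}

Let $L$ be a local system of $\C$-vector spaces of rank $r$ on $X$, and let $E$ be the associated holomorphic bundle. Over a ball, we identify all the stalks of $L$.

A \emph{norm} on $L$ is a family $h=(h_x)_{x\in X}$ of norms on its stalks. For two norms, set
\[
d(h,h')(x)=\max_{v\ne0}\bigl|\log h_x(v)-\log h'_x(v)\bigr|.
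\]
We say that $h$ and $h'$ are \emph{equivalent} if $d(h,h')=O(p)$. Every norm on $\C^r$ is within a factor $\sqrt r$ of a Hermitian one. Hence $h$ induces norms on $L^*$ and on $\bigwedge^kL$, well defined up to bounded factors.

\begin{definition}
A norm $h$ is called
\begin{itemize}
\item[(i)] \emph{moderate}, if $d(h,h_x)=O(p(x))$ on small balls of center $x$;
\item[(ii)] \emph{psh}, if it is continuous and $\log h(v)$ is psh for every local section $v$ of $L$;
\item[(iii)] \emph{negative}, if $\log h$ is psh on the total space $E$.
\end{itemize}
\end{definition}

Condition (ii) involves only horizontal sections. Condition (iii) involves all holomorphic sections, and is much stronger when $r>1$.

\begin{definition}\label{def:stokes}
A \emph{Stokes norm} on $L$ is a moderate norm such that the induced norms on $L,\bigwedge^2L,\dots,\bigwedge^rL$ and on $\bigwedge^rL^*$ are each equivalent to a psh norm.
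\end{definition}

Denote by $\St(X,p)$ the category of local systems with a Stokes norm. Its morphisms are the morphisms of local systems whose operator norm is at most $e^{Cp}$ for some $C$.

Since $\bigwedge^kL^*\simeq\bigwedge^{r-k}L\otimes\bigwedge^rL^*$, the dual of a Stokes norm is a Stokes norm. A Stokes norm on $L$ is also one on the conjugate local system $\overline L$.

\begin{example}
Let $X=\C$, $p=\log(e+|x|)$ and $L=\C^2$. The norm $|a|e^{|x|}+|b|e^{-|x|}$ is moderate, but it is not equivalent to a psh norm. The norm $|a+be^x|+|b|$ is psh with trivial determinant, but it is not moderate.
\end{example}

\begin{lemma}\label{lem:smooth}
A moderate norm is equivalent to a smooth Hermitian one with the following property. On small balls of center $x$, its matrix in a horizontal frame orthonormal at $x$ has derivatives of order at most two bounded by $e^{Cp(x)}$.
\end{lemma}

\begin{proof}
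For $C$ large, the function $\delta(x)=\inf_y(e^{-Cp(y)}+|x-y|/10)$ is $\frac1{10}$-Lipschitz and satisfies $e^{-O(p)}\le\delta\le e^{-Cp}$. Take a Whitney partition of unity subordinate to balls $B(x_j,\delta(x_j))$, and use it to average constant Hermitian forms comparable to the $h_{x_j}^2$.
\end{proof}

\section{A correspondence}\label{se:corr}

Denote by $\Conn(X,p)$ the category of finitely generated projective $A_p$-modules with an integrable connection.

Write an object as $M=\mathsf eA_p^m$, with $\mathsf e$ an idempotent matrix. It defines a flat bundle $E\subset X\times\C^m$. Let $L$ be its sheaf of horizontal sections, and let $h$ be the restriction of the Euclidean norm. The class of $h$ does not depend on $\mathsf e$. Set
\[
\Phi(M)=(L,h).
\]
Conversely, for a local system with a moderate norm, set
\[
\Psi(L,h)=\{s\in\Gamma(X;\OO_X\otimes L)\colon h(s)\le e^{Cp}\text{ for some }C\}.
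\]
By Cauchy's inequalities on small balls, this is an $A_p$-module with an integrable connection.

\begin{proposition}\label{pro:ff}
One has $\Phi(M)\in\St(X,p)$ and $M\simeq\Psi(\Phi(M))$. The functor $\Phi$ is fully faithful.
\end{proposition}

\begin{proof}
Horizontal sections, viewed in $\C^m$, satisfy $dv=Av$ for a matrix $A$ of $1$-forms with coefficients in $A_p$. By Gronwall's lemma, $h$ is moderate. The bundle $\bigwedge^kE$ is a holomorphic subbundle of a trivial one, so that its norm is psh. The dual of $h$ is equivalent to the norm attached to the dual module, since $\|\mathsf e\|\le e^{Cp}$. Hence $h$ is a Stokes norm.

A section of $E$ bounded by $e^{Cp}$ is an element of $A_p^m$ fixed by $\mathsf e$. This gives $M\simeq\Psi(\Phi(M))$. Applying it to $\operatorname{Hom}_{A_p}(M,M')$ gives the last assertion.
\end{proof}

Our main result is the following existence theorem.

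\begin{theorem}\label{thm:curves}
Let $X$ be a domain in $\C$ and $p$ a weight on $X$. Then
\[
\Phi\colon\Conn(X,p)\to\St(X,p)
\]
is an equivalence of categories, with quasi-inverse $\Psi$.
\end{theorem}

Now let $X\subset\C^n$ be any pseudoconvex domain, and set
\[
\varpi(x)=\max\bigl(e,\,|x|,\,\dist(x,\partial X)^{-1}\bigr).
\]
Then $\log\varpi$ is psh, and $\varpi^N$ is a weight for each $N\ge1$. The union of the algebras $A_{\varpi^N}$ is the ring of holomorphic functions of finite order. Denote by $\Conn_\fin(X)$ and $\St_\fin(X)$ the inductive limits over $N$ of the corresponding categories.

\begin{theorem}\label{thm:two}
The functor $\Phi\colon\Conn_\fin(X)\to\St_\fin(X)$ induces an equivalence between the objects of rank at most two.
\end{theorem}

\begin{conjecture}
Theorem~\ref{thm:two} holds without restriction on the rank.
\end{conjecture}

\begin{corollary}\label{cor:dual}
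Let $M$ be a connection as in Theorem~\ref{thm:curves} or Theorem~\ref{thm:two}, with flat bundle $E$. There is a connection $M'$ in the same category, with flat bundle $E'$, and a perfect horizontal pairing $E\otimes\overline{E'}\to\C$ such that the isomorphism $\overline{E'}\to E^*$ and its inverse are bounded by $e^{Cp}$ (with $p=\varpi^N$ for some $N$ in the second case). It is unique up to unique isomorphism.
\end{corollary}

\begin{proof}
If $\Phi(M)=(L,h)$, the requirement is that $\Phi(M')\simeq(\overline L{}^*,h^*)$.
\end{proof}

\section{Negative norms}\label{se:negative}

In this section $n$ and $p$ are arbitrary. We reduce the existence problem to the construction of negative norms.

We will choose holomorphic sections at random, using the following lemma.

\begin{lemma}\label{lem:random}
Let $\lambda\ge0$ be a random continuous function on $X$. Assume that, for some $C$:
\begin{itemize}
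\item[(i)] the probability that $\lambda(x)\le\varepsilon e^{-Cp(x)}$ is at most $c\,\varepsilon^{2n+2}$, with $c$ independent of $x$ and $\varepsilon$;
\item[(ii)] almost surely there is $c'$ such that, for all $x$, the function $\lambda$ is $c'e^{Cp(x)}$-Lipschitz on $B(x,e^{-Cp(x)})$.
\end{itemize}
Then almost surely $\inf_X\lambda e^{C'p}>0$, where $C'$ depends only on $C$ and $(X,p)$.
\end{lemma}

\begin{proof}
By (i), the expectation of $\lambda(x)^{-2n-1}$ is at most a constant times $e^{(2n+1)Cp(x)}$. Hence, for $C_1$ large, $I=\int_X\lambda^{-2n-1}e^{-C_1p}$ is almost surely finite. Suppose that $\lambda(x)\le\eta\le e^{-C_1p(x)}$. Then $\lambda\le(1+c')\eta e^{Cp(x)}$ on $B(x,\eta)$. Integrating over this ball gives $I\ge c''\eta^{-1}e^{-C_2p(x)}$, with $c''>0$ and $C_2$ depending only on $C$ and $(X,p)$. This bounds $\eta$ from below.
\end{proof}

\begin{proposition}\label{pro:negative}
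Let $(L,h)\in\St(X,p)$. If $h$ and its dual are both equivalent to negative norms, then $(L,h)$ is in the essential image of $\Phi$.
\end{proposition}

\begin{proof}
We take $h$ as in Lemma~\ref{lem:smooth}, and write $|\cdot|$ for $h$ and its dual.

(a) Let $N$ be a negative norm on $L$ and $\mu$ a psh norm on $\bigwedge^rL^*$, both in the given classes. For local horizontal linear coordinates $v$ on $E$, set $dv=dv_1\wedge\dots\wedge dv_r$. The measure
\[
e^{-N^2}\mu(dv)^{-2}\,|dx\wedge dv|^2
\]
is globally defined on $E$, and its local weights $N^2+2\log\mu(dv)$ are psh. Functions on $E$ are forms of top degree with values in $\pi^*\det E$, so that Lemma~\ref{lem:L2} applies to them with this measure.

Let $\xi\in L^*_{x_0}$, viewed as a function on $E$ over a small ball. Apply the lemma to $\xi$, and keep the component of degree one in $v$. This does not increase the $L^2$ norm, as the measure is invariant under $v\mapsto e^{i\theta}v$. Integrating along the fibers, we get a holomorphic section $\sigma$ of $E^*$ with
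\begin{equation}\label{eq:peak}
\sigma(x_0)=\xi,\qquad \int_X|\sigma|^2e^{-Cp}\le e^{Cp(x_0)}|\xi|^2 ,
\end{equation}
where $C$ does not depend on $x_0$ or $\xi$.

(b) Let $(\sigma_j)$ be an orthonormal basis of the Hilbert space of holomorphic sections defined by the integral in \eqref{eq:peak}. The mean value inequality on small balls gives $\sum|\sigma_j|^2\le e^{O(p)}$. Set $\sigma=\sum\gamma_j\sigma_j$, with $\gamma_j$ independent standard complex Gaussian variables. Almost surely this series converges in $L^2(e^{-C'p})$ for $C'$ large, so that $|\sigma|\le e^{O(p)}$. By \eqref{eq:peak}, the covariance of $\sigma(x)$ is bounded from below by $e^{-O(p(x))}$.

Take $m=r(n+1)$ independent copies of $\sigma$. They define a morphism $S\colon E\to\OO_X^m$. Let $\lambda(x)$ be its least singular value at $x$. A standard complex Gaussian $r\times r$ matrix has least singular value at most $\varepsilon$ with probability $O(\varepsilon^2)$. Hence Lemma~\ref{lem:random} applies, and we can choose $S$ with all its singular values between $e^{-Cp}$ and $e^{Cp}$.

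(c) The same argument for $L^*$ gives, after transposition, a surjection $T\colon\OO_X^m\to E$ with similar bounds. The matrix $ST$ has entries in $A_p$ and rank $r$ everywhere. By Theorem~\ref{thm:corona}, its minors of order $r$ generate the unit ideal. Its cokernel over $A_p$ is therefore projective, and its image is $\mathsf eA_p^m$ for an idempotent $\mathsf e$.

Thus $S$ identifies $E$ with the image of $\mathsf e$, the norm $h$ with the induced norm up to equivalence, and $\Psi(L,h)$ with $\mathsf eA_p^m$. Hence $\Psi(L,h)$ belongs to $\Conn(X,p)$, and its image by $\Phi$ is $(L,h)$.
\end{proof}

\section{Existence theorem on curves}\label{se:curves}

Let $n=1$ and $(L,h)\in\St(X,p)$. We take $h$ as in Lemma~\ref{lem:smooth}.

We first make the weight harmonic outside a family of small discs. This is a crude form of the approximation of subharmonic functions by logarithms of moduli (cf.~\cite{Yul85}).

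\begin{lemma}\label{lem:holes}
After replacing $p$ by an equivalent weight, there exist $f\in\OO(X)$ and, for each zero $a$ of $f$, open discs $D'_a\subset D_a$ of center $a$, with the following properties. Set $q=\log|f|$.
\begin{itemize}
\item[(i)] The closed discs $\overline D_a$ form a disjoint locally finite family in $X$. One has $p=O(p(a))$, $p(a)=O(p)$ and $d(h,h_a)=O(p(a))$ on $\overline D_a$. The radius of $D'_a$ is at least $e^{-O(p(a))}$.
\item[(ii)] One has $p\le q\le O(p)$ outside the union of the $D'_a$.
\item[(iii)] One has $\min_{\partial D_a}q\ge\max_{\partial D'_a}q+p(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(f_j)$ be an orthonormal basis of the holomorphic functions which are square integrable for $e^{-2mp}(1+|x|^2)^{-2}$. For $m$ large, Lemma~\ref{lem:L2} gives a function of norm at most $e^{-p(x_0)}$ with value $1$ at any given $x_0$. Hence the holomorphic map $F=(e,f_1,f_2,\dots)\colon X\to\ell^2$ satisfies $p\le\log\|F\|\le O(p)$. Replace $p$ by $\log\|F\|$. Then $|dp|\le e^{O(p)}$, so that $p$ varies by at most $1$ on small discs.

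Let $K$ be a positive integer, to be fixed at the end. Until then, the constants in $O(p)$ do not depend on $K$. Set $G=(1,x)\otimes F^{\otimes K}$, and let $f$ be the combination of the coordinates of $G$ with independent standard Gaussian coefficients. As $\|G\|^2=(1+|x|^2)e^{2Kp}$, almost surely
\[
|f|+|f'|+|f''|\le c\,e^{Kp+O(p)}
\]
for some $c$. The covariance of $(f(x),f'(x))$ is the Gram matrix of $G(x)$ and $G'(x)$. Its determinant is at least $e^{4Kp}$, and its trace is at most $K^2e^{2Kp+O(p)}$. Thus Lemma~\ref{lem:random} applies to $e^{-Kp}(|f|+|f'|)$.

Fix such an $f$. To absorb the multiplicative constants, replace $p$ by $p+b$ and $f$ by $e^{Kb}f$, with $b\ge K$ large. We get $C_0\ge1$, independent of $K$, such that $p$ varies by at most $1$ on $B(x,e^{-C_0p(x)})$ and
\[
|f|+|f'|\ge e^{(K-C_0)p},\qquad |f|+|f'|+|f''|\le e^{(K+C_0)p}.
\]

Let $D_a$ have radius $R_a=e^{-C_1p(a)}$, and let $D'_a$ have radius $R_a^2$. For $C_1$ large, independent of $K$, Taylor's formula gives
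\[
\tfrac12|f'(a)(x-a)|\le|f(x)|\le2|f'(a)(x-a)|\qquad\text{for }|x-a|\le2R_a,
\]
and (i) and (iii) follow. Let $C_2$ be large with respect to $C_0$ and $C_1$. If $|f(x)|\le e^{(K-C_2)p(x)}$, then $|f'(x)|\ge\frac12e^{(K-C_0)p(x)}$. By Rouch\'e's theorem, $f$ then has a zero $a$ with $|x-a|\le8e^{(C_0-C_2)p(x)}<R_a^2$. Hence (ii) holds if $K\ge C_2+1$.
\end{proof}

Set $Y=X\setminus\bigcup_a\overline{D'_a}$. On $Y$, the function $q$ is harmonic and comparable to $p$.

A Hermitian norm on $E$ is called \emph{flat} if it has local orthonormal frames which are holomorphic. These frames need not be horizontal. A flat norm and its dual are negative. If $g$ and $g'$ are flat, then $d(g,g')$ is subharmonic: locally it is $\max(\log\|R\|,\log\|R^{-1}\|)$ for a holomorphic matrix $R$.

We use Donaldson's theorem~\cite[Theorem~1]{Don92}, which extends the Wiener-Masani factorization. On a compact Riemann surface with nonempty smooth boundary, a smooth Hermitian norm given on the boundary of a holomorphic bundle extends to a flat norm.

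\begin{proposition}\label{pro:flat}
There is a flat norm $g$ on $E|_Y$ with $d(g,h)=O(p)$.
\end{proposition}

\begin{proof}
For $S\subset X$ compact, let $W$ be obtained from $Y$ by removing the closure of the union of the discs $B(y,e^{-Cp(y)})$, $y\in X\setminus S$, with $C$ large and fixed. These open sets are relatively compact in $X$ and exhaust $Y$. Every $x_0\in\partial W$ lies on the boundary of a disc of radius $e^{-O(p(x_0))}$ which is disjoint from $W$.

By Montel's theorem applied to orthonormal frames, it is enough to construct $g$ on $W$ with a bound independent of $W$. The constants $C$, and those in $O(\cdot)$, are independent of $W$ in what follows.

\smallskip
(a) \emph{A barrier.} Let $x_0\in\partial W$ and $\rho=e^{-Cp(x_0)}$ with $C$ large. Set $t=|x-x_0|/\rho$. In a horizontal frame orthonormal at $x_0$, let $\alpha$ be the $\partial$-derivative at $x_0$ of the matrix of $h$. By Lemma~\ref{lem:smooth}, the flat norm $g_0(v)=|e^{\alpha(x-x_0)}v|$ satisfies
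\[
d(h,g_0)\le t^2,\qquad d(h_{x_0},g_0)\le t\qquad\text{for }t\le1 .
\]
Let $B(c,\rho)$ be disjoint from $W$, with $|c-x_0|=\rho$. The harmonic function $b=\log(|2x-c-x_0|/\rho)$ satisfies $t^2/2\le b\le2t$ on $\overline W\cap\{t\le1\}$.

Let $g$ be flat on an open subset $W'\subset W$, continuous up to $\partial W'$, and equal to $h$ there. Assume that $d(g,h)\le A$ on $W'\cap\{t\le1\}$. The maximum principle gives $d(g,g_0)\le2(A+1)b$ on this set. Hence
\begin{equation}\label{eq:barrier}
d(g,h_{x_0})\le(4A+5)\,t\qquad\text{on }W'\cap\{t\le1\}.
\end{equation}

Exhaust $W$ by smoothly bounded open sets $W'$, and solve the Dirichlet problem on $W'$ with boundary value $h$. The functions $d(g,h)$ are bounded independently of $W'$, since $d(g,h)+c_W|x|^2$ is subharmonic for a constant $c_W$ determined by the curvature of $h$ on $\overline W$. A subsequence thus converges to a flat norm $g$ on $W$. By \eqref{eq:barrier}, $g$ is continuous on $\overline W$ and equal to $h$ on $\partial W$.

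Set
\[
D=\max\bigl(1,\ \sup\nolimits_W d(g,h)/q\bigr),\qquad Q=q+\log D .
\]
We will prove that $d(g,h)=O(Q)$. This implies $D\le C(1+\log D)$, so that $D$ is bounded independently of $W$, as required.

\smallskip
(b) \emph{A gradient estimate.} Let $G$ be the matrix of a local holomorphic $g$-orthonormal frame with respect to a horizontal one, and set $\beta=G^{-1}G'$. A change of frames conjugates $\beta$ by a constant unitary matrix. Hence $\log\|\beta\|$ is a well defined subharmonic function on $W$.

Let $x\in W$ be at a small distance $\eta$ from $\partial W$, attained at $x_0$. Apply \eqref{eq:barrier} with $W'=W$ and $A=CDp(x_0)$. On $B(x,\eta)$, the matrix $R=G(x)^{-1}G$ satisfies $R(x)=1$ and $\|R\|\le1+CA\eta/\rho$. For a unit vector $v$, the Borel-Carath\'eodory inequality applied to $\langle Rv,v\rangle-1$ gives $|\langle R'(x)v,v\rangle|\le CA/\rho$. Thus $\|\beta\|\le De^{Cp}$ near $\partial W$. Since $q$ is harmonic and $q\ge p$, we get
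\begin{equation}\label{eq:beta}
\|\beta\|\le e^{CQ}\qquad\text{on }W .
\end{equation}

Fix $C_1$ large, and set $\delta(x)=e^{-C_1Q(x)}$. By \eqref{eq:beta}, along any segment in $W$ of origin $x$ and length at most $\delta(x)$, one has
\begin{equation}\label{eq:R}
\bigl\|{\textstyle\bigwedge^k}(G(x)^{-1}G)-1\bigr\|\le\tfrac12\qquad(1\le k\le r).
\end{equation}
In particular, $d(g,h)=O(p)$ at the points where $\dist(x,\partial W)\le\delta(x)$.

\smallskip
(c) \emph{The maximum principle.} Let $e^{\sigma_1}\ge\dots\ge e^{\sigma_r}$ be the singular values of the identity $(E,g)\to(E,h)$. Let $N_k$ be a psh norm on $\bigwedge^kL$ in the given class. Let $e^{s_k}$ be the norm of the identity $(\bigwedge^kE,g)\to(\bigwedge^kE,N_k)$, and set $s_0=0$. Then
\[
s_k=\sigma_1+\dots+\sigma_k+O(p).
\]
For $K$ large and $0\le k\le r$, consider the continuous functions on $\overline W$
\[
u_k=s_k-K\bigl(1+k(2r-k)\bigr)Q+\log(1+|x|^2).
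\]
One has $u_0\le0$ everywhere. By (b), all the $u_k$ are $\le0$ where $\dist(x,\partial W)\le\delta(x)$. We claim that they are $\le0$ everywhere, if $K$ is large independently of $W$.

Otherwise, let $(x,k)$ realize their maximum. Then $k\ge1$, and the closed disc $\overline B$ of center $x$ and radius $\delta(x)$ lies in $W$. Since $s_r$ is subharmonic, $u_r$ has no interior maximum. Thus $k<r$. The inequality $2u_k(x)\ge u_{k-1}(x)+u_{k+1}(x)$ gives
\begin{equation}\label{eq:gap}
\sigma_k(x)-\sigma_{k+1}(x)\ge2KQ(x)-O(p(x))\ge KQ(x).
\end{equation}

Choose the frame $G$ so that its vectors at $x$ are $h$-orthogonal, of lengths $e^{\sigma_i(x)}$. Extend these vectors to horizontal sections $v_i$, and set $w=v_1\wedge\dots\wedge v_k$. By \eqref{eq:gap}, every other wedge of $k$ of the $v_i$ is shorter than $w$ at $x$ by a factor at least $e^{KQ(x)}$. Since $N_k$ is moderate, \eqref{eq:R} shows that for $y\in\overline B$ and for a unit vector $a\in\bigwedge^k\C^r$,
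\[
{\textstyle\bigwedge^k}G(y)\,a=\theta_a(y)\,w+w',\qquad N_{k,y}(w')\le\varepsilon N_{k,y}(w),
\]
where $\varepsilon=e^{-KQ(x)/2}$ and $\theta_a$ is the holomorphic coefficient of $w$.

As $|\theta_a(x)|\le1$, we get $s_k(x)\le\log N_{k,x}(w)+\varepsilon$. Now let $a$ be the wedge of the first $k$ basis vectors. Then $\theta_a(x)=1$ and $|\theta_a|\ge\frac12$, so that
\[
s_k\ge\log|\theta_a|+\log N_k(w)-4\varepsilon\qquad\text{on }\overline B .
\]
Since $w$ is horizontal, $\log N_k(w)$ is subharmonic. Therefore the mean of $s_k$ on $\partial B$ is at least $s_k(x)-5\varepsilon$.

On the other hand, the mean of $\log(1+|y|^2)$ on $\partial B$ exceeds its value at $x$ by at least $e^{-C_2Q(x)}$, with $C_2$ independent of $K$. As $Q$ is harmonic, for $K$ large the mean of $u_k$ exceeds $u_k(x)$. This contradiction proves the claim.

Hence $\sigma_1\le O(Q)$. Finally, let $\mu$ be a psh norm on $\bigwedge^rL^*$ in the given class. The function $\log(\mu/\det g^*)$ is subharmonic. It equals $-\sum\sigma_i+O(p)$, and so it is $O(q)$ on $\partial W$. Thus $-\sum\sigma_i\le O(q)$ on $W$. It follows that $-\sigma_r\le O(Q)$, and $d(g,h)=O(Q)$.
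\end{proof}

(The use of a gap between singular values to treat a matrix as one of rank one is familiar from the avalanche principle~\cite{GS01}.)

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $g$ be given by Proposition~\ref{pro:flat}, and set $t_a=\max_{\partial D'_a}q+p(a)/2$. For $m>0$, define a norm on $L$ by
\[
N=\begin{cases}
e^{mq}g&\text{outside the discs }D_a,\\
\max(e^{mq}g,\ e^{mt_a}h_a)&\text{on }D_a\setminus\overline{D'_a},\\
e^{mt_a}h_a&\text{on }\overline{D'_a}.
\end{cases}
\]
Both entries of the maximum are negative norms, and $d(g,h_a)=O(p(a))$ on the annulus. By Lemma~\ref{lem:holes}~(iii), for $m$ large independently of $a$, the first entry dominates near $\partial D_a$ and the second near $\partial D'_a$. Hence $N$ is negative, and it is equivalent to $h$.

The same formula with $g^*$ and $h_a^*$ gives a negative norm on $L^*$ equivalent to $h^*$. We conclude by Propositions~\ref{pro:negative} and~\ref{pro:ff}.
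\end{proof}

\section{Rank two in any dimension}\label{se:two}

We start with a patching lemma, in the manner of Richberg~\cite{Ric68}. For norms on $\C$, it is a statement about psh functions.

\begin{lemma}\label{lem:patch}
Let $B_j=B(x_j,\delta_j)$ be a locally finite family of balls, and let $U$ be an open set covered by the balls $B(x_j,\delta_j/2)$. Let $F$ be a norm on $\bigcup B_j$, and $F_j$ a negative norm on $B_j$. Assume that $d(F_i,F)\le\varepsilon_j$ on $B_i\cap B_j$ for all $i,j$, with $\varepsilon_j>0$. Let $\varphi$ be continuous, with $\varphi-C_n\varepsilon_j\delta_j^{-2}|x|^2$ psh on each $B_j$, where $C_n$ is a suitable constant.

Then there is a norm $F'$ on $U$ such that $e^\varphi F'$ is negative and $d(F',F)\le\varepsilon_j$ on $U\cap B_j$. It is continuous if the $F_j$ are.
\end{lemma}

\begin{proof}
Let $\chi_j\colon B_j\to[0,1]$ vanish on $B(x_j,\delta_j/2)$ and equal $1$ near $\partial B_j$, with second derivatives $O(\delta_j^{-2})$. Set $F'=\max_je^{-3\varepsilon_j\chi_j}F_j$, the maximum being over the balls which contain the point. Near $\partial B_j$, the $j$-th term is at most $e^{-2\varepsilon_j}F$, while another term is at least $e^{-\varepsilon_j}F$. Hence $e^\varphi F'$ is locally a maximum of negative norms.
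\end{proof}

\begin{proposition}\label{pro:local}
Let $V$ be a two-dimensional vector space with a symplectic form $\omega$, and let $\ell\ge100$. Let $h$ be a psh norm on the constant sheaf $V$ over $B(0,4)\subset\C^n$, such that
\[
d(h_x,h_y)\le\ell\ \text{ if }|x-y|\le e^{-\ell},\qquad e^{-\ell}\le\|\omega\|_{h_x}\le e^{\ell}.
\]
Then there is a negative norm $N$ on $B(0,1/8)$ with $d(N,h)\le C\ell^5$, where $C$ depends only on $n$.
\end{proposition}

\begin{proof}
All constants depend only on $n$. Set $\delta=e^{-\ell}/2$ and
\[
d(x,y)=d(h_x,h_y),\qquad D(x,t)=\max_{|z|\le t}d(x,x+z).
\]

(a) \emph{There is a continuous psh function $u$ on $B(0,3)^2$ with $|u-d|\le C_0\ell$.}

Let $\tau=e_1\otimes e_2-e_2\otimes e_1$, for any basis with $\omega(e_1,e_2)=1$. Let $s(x,y)$ be the logarithm of the norm of $\tau$ in the injective tensor product of $h_x$ and $h_y$. Given $(x,y)$, choose the basis orthogonal for two Hermitian norms comparable to $h_x$ and $h_y$. Consider the psh functions
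\[
a(x',y')=\log\bigl(h_{x'}(e_1)h_{y'}(e_2)\bigr),\qquad
b(x',y')=\log\bigl(h_{x'}(e_2)h_{y'}(e_1)\bigr).
\]
We may assume $a\ge b$ at $(x,y)$. The hypothesis on $\omega$ gives, at this point,
\begin{equation}\label{eq:ab}
a+b=O(\ell),\qquad s=a+O(1)=d+O(\ell).
\end{equation}
On the ball of radius $\delta$ around $(x,y)$, the functions $a$, $b$, $s$ vary by $O(\ell)$. If $s(x,y)\ge C\ell$ with $C$ large, then $|s-a|\le\delta^2$ on this ball. So, for $C'$ large, $\max(s,C'\ell)$ is within $\delta^2$ of a continuous psh function on each such ball. Apply Lemma~\ref{lem:patch}, with $\varphi$ a constant multiple of $|x|^2+|y|^2$.

\smallskip
(b) \emph{There is $C_1$ such that, if $|x|<1$, $t\le1$ and $D(x,t)\ge C_1\ell$, the norm
\[
H_{t,y}=\max_{|z|\le t}h_{y+z}
\]
is within distance $\delta^2$ of a negative norm on $B(x,\delta)$.}

Write $D=D(x,t)$ and $H=H_{t,x}$. By \eqref{eq:ab}, applied to a pair which realizes $D$, one has $\|\omega\|_H\le e^{-D+O(\ell)}$. Hence, for each $|z|\le t$, the product of the two singular values of $h_{x+z}$ relative to $H$ is at most $e^{-D+O(\ell)}$. There is thus a projection $v\mapsto\alpha_z(v)e_z$ of rank one, bounded for $H$, with
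\[
h_{x+z}(v-\alpha_z(v)e_z)\le e^{-D/2+O(\ell)}H(v).
\]
The same estimate holds with $h_{y+z}$ and $H_{t,y}$, for $y\in B(x,\delta)$. Therefore $H_{t,y}(v)$ agrees with
\[
\sup_{|z|\le t}|\alpha_z(v)|\,h_{y+z}(e_z)
\]
up to a relative error $e^{-D/2+O(\ell)}$. This supremum is continuous, and its logarithm is psh in $(y,v)$.

\smallskip
(c) \emph{Choice of the radius.} Set $\kappa=(C_0+C_1+2)\ell$. The open set
\[
\{(x,z)\colon|x|<2,\ |z|<1,\ u(x,x+z)<\kappa\}
\]
is pseudoconvex. Let $\rho(x)$ be the radius of the largest ball of center $0$ in its fiber over $x$. Then $\psi=-\log\rho$ is psh, and $0\le\psi\le\ell$. Moreover $D(x,\rho(x))\le\kappa+C_0\ell$.

If $\rho(x)\ge1/2$ for some $x\in B(0,1/4)$, the constant norm $h_x$ answers the question. So we assume $\rho<1/2$ on $B(0,1/4)$. We claim that, on this ball,
\begin{equation}\label{eq:window}
(C_1+2)\ell\le D(x,t)\le C_2\ell\qquad\text{for }\rho(x)\le t\le e^{4/\ell}\rho(x).
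\end{equation}

The lower bound holds since $u(x,x+z)\ge\kappa$ for some $z$ with $|z|=\rho(x)$. For the upper bound, define $\rho'$ and $\psi'$ as above with $2\kappa+4C_0\ell$ in place of $\kappa$. Set $\eta=8/\ell$ and $\rho=\rho(x)$. By the triangle inequality, $\psi'\le-\log(\eta\rho)$ on $B(x,(1-\eta)\rho)$. Also $\psi'\le\ell$ on $B(x,2\rho)$. The three circles theorem then gives $\psi'\le-\log(\eta\rho)+O(\eta\ell)$ on $B(x,(1+\eta)\rho)$. That is, $\rho'\ge c\,\eta\rho$ there, with $c>0$ a constant. A radial segment from radius $\rho$ to radius $e^{4/\ell}\rho<(1+\eta)\rho$ is thus crossed in $O(1)$ steps, each of $d$-length $O(\ell)$. This proves \eqref{eq:window}.

\smallskip
(d) \emph{Gluing the radii.} For integers $j\ge0$, set $t_j=e^{-j/\ell}$. Call $j$ admissible at $x\in B(0,1/4)$ if $|j-\ell\psi(x)+2|\le2$, that is, if $t_j$ lies in the interval \eqref{eq:window}. Set $m=(C_2+2)\ell$, and consider the psh functions
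\[
\phi_j=m\bigl(2j(\ell\psi-2)-j^2\bigr)=m(\ell\psi-2)^2-m(j-\ell\psi+2)^2 .
\]
Let $F_x$ be the maximum of $e^{\phi_j(x)}H_{t_j,x}$ over the indices admissible at $x$. Then $d(F,h)=O(\ell^5)$.

Consider a ball $B\subset B(0,1/4)$ of radius $\delta$. Let $J$ be the set of indices which are admissible at some point of $B$. For $j\in J$, one has $C_1\ell\le D(\cdot,t_j)\le m$ on $B$, and so $h\le H_{t_j}\le e^mh$. At a point where $j$ is not admissible, $\phi_j\le\phi_i-3m$ for some admissible $i$. Hence
\[
F=\max_{j\in J}e^{\phi_j}H_{t_j}\qquad\text{on }B .
\]
By (b), $F$ is within distance $\delta^2$ of a negative norm on $B$. We conclude by Lemma~\ref{lem:patch}, with $\varphi$ a constant multiple of $|x|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
In rank one, a psh norm is negative, and Proposition~\ref{pro:negative} applies.

Let $(L,h)$ have rank two, with $h$ psh. On $B(x,1/(2\varpi(x)))$, the function $\varpi$ is comparable to $\varpi(x)$. Choose a horizontal symplectic form $\omega$ on this ball. Let $\varphi_1$ and $\varphi_2$ be the logarithms of the norms of $\omega$ and $\omega^{-1}$, for fixed psh norms on $\bigwedge^2L^*$ and $\bigwedge^2L$ in the given classes. Both are psh, and $\varphi_1+\varphi_2$ is bounded by a power of $\varpi$.

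After rescaling the ball, Proposition~\ref{pro:local} applies to $e^{\varphi_1/2}h$, with $\ell$ a fixed power of $\varpi(x)$. Multiply the resulting norm by $e^{\varphi_2/2}$. We get a negative norm on $B(x,1/(64\varpi(x)))$, whose distance to $h$ is at most a fixed power of $\varpi(x)$.

The function $\varphi=\varpi^m(1+|x|^2)$ satisfies $i\partial\bar\partial\varphi\ge\varpi^m(1+|x|^2)^{-1}i\partial\bar\partial|x|^2$. For $m$ large, Lemma~\ref{lem:patch} therefore gives a negative norm on $X$, whose distance to $h$ is at most a power of $\varpi$. The same holds for $L^*\simeq L\otimes\bigwedge^2L^*$. We conclude by Propositions~\ref{pro:negative} and~\ref{pro:ff}.
\end{proof}

\section{Stokes phenomenon}\label{se:Stokes}

Definition~\ref{def:stokes} mentions neither exponential factors nor sectors. For logarithmic weights, they are forced by the axioms.

\begin{corollary}
Let $X=\C\setminus S$ with the weight of Example~\ref{ex:weights}~(i), and let $h$ be a Stokes norm on $L$. On any sufficiently small sector with vertex in $S\cup\{\infty\}$, there are horizontal linear coordinates $v_1,\dots,v_r$ such that $h$ is equivalent to
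\[
\max\nolimits_i|v_i|\,e^{\RE\varphi_i},
\]
where the $\varphi_i$ are polynomials in a negative fractional power of the local coordinate.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:curves}, $(L,h)$ comes from an algebraic connection. Apply the Hukuhara-Turrittin theorem (see~\cite{Mal91}).
\end{proof}

In this case, the sections $v$ with $\log h(v)\le\RE\varphi+O(p)$ form the step of index $\varphi$ of the Stokes filtration.

Let us now describe an essential singularity with infinitely many Stokes multipliers.

\begin{example}
Let $X=\C$, and let $\omega$ be the standard symplectic form on $\C^2$. Choose any sequence $(e_k)_{k\in\Z}$ in $\C^2$ such that $\omega(e_k,e_{k+1})=1$ and $\log|e_k|$ is bounded by a polynomial in $|k|$. Then $e_{k+1}+e_{k-1}=s_ke_k$, with $s_k=\omega(e_{k-1},e_{k+1})$.

Set $\varphi_k=(-1)^k\RE e^x$, and consider the negative norms
\[
h^{(k)}(v)=\max\bigl(|\omega(v,e_k)|\,e^{\varphi_k},\ |\omega(v,e_{k+1})|\,e^{-\varphi_k}\bigr).
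\]
Let $h=h^{(k)}$ on the strip $k\pi\le\IM x<(k+1)\pi$. On $|\IM x-k\pi|\le\pi/2$, one has $\varphi_k\ge0$, and hence $d(h^{(k-1)},h^{(k)})\le\log(1+|s_k|)$. By Lemma~\ref{lem:patch}, $(\C^2,h)$ belongs to $\St_\fin(\C)$. It thus defines a connection whose coefficients are entire of finite order.

On the half-line $\IM x=k\pi$, $\RE x>0$, the only solutions with growth of finite order are the multiples of $e_k$. The sequence of points $[e_k]$ of the projective line, up to projective transformations, is therefore an invariant of the connection. The $s_k$ are its Stokes multipliers.
\end{example}

\end{document}
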